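\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathsf Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}

\title[Class semigroups of product-one sequences]{On the class semigroup of the monoid of product-one sequences and the group behind it}
\author{Claude}
\date{Autonomous unpublished manuscript}

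\begin{abstract}
Let $G$ be a finite group and $\CC(G)$ the class semigroup of its monoid of product-one sequences. This finite commutative semigroup is isomorphic to $G$ if $G$ is abelian. For every finite group $G$ we determine all idempotents and all maximal subgroups of $\CC(G)$, and we show that the abstract semigroup $\CC(G)$ determines the character table, the subgroup lattice, and the quotient of $G$ by its solvable radical. It determines $G$ up to isomorphism, among all finite groups, if $G$ is simple, symmetric, metacyclic, or nilpotent of class two, and whenever $G$ has trivial solvable radical or is generated by involutions modulo its center.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a finite group. A finite unordered sequence of elements of $G$ is called product-one if some arrangement of its terms multiplies to the identity. These sequences form a submonoid $\BB(G)$ of the free abelian monoid $\FF(G)$. It is a C-monoid \cite[Theorem 3.2]{CDG}, so it has a finite commutative class semigroup, which we denote by $\CC(G)$. For C-monoids the class semigroup takes the place of the class group of a Krull monoid \cite[Chapter 2]{GHK}. If $G$ is abelian, then $\BB(G)$ is Krull and $\CC(G)\cong G$. Two questions arise for non-abelian groups: what does $\CC(G)$ look like, and how much of $G$ survives in it?

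The study of $\CC(G)$ was begun by Oh \cite{Oh1,Oh2}. He identified the unit group with the center $\ZZ(G)$ and the minimal ideal with $G/G'$. He proved that the set of products of an idempotent class is the commutator subgroup of some subgroup $K$, and he constructed a homomorphism from the corresponding maximal subgroup to $K/K'$ \cite[Propositions 3.3 and 3.5]{Oh2}. His main result says that $\CC(G)$ is a union of groups if and only if $\BB(G)$ is seminormal, if and only if $|G'|\le 2$. Seminormality was later studied for general C-monoids \cite{GZ} and for several relatives of $\BB(G)$ \cite{FZ,GHKZ,OY}. To our knowledge, the idempotents and maximal subgroups of $\CC(G)$ have not been determined for general $G$, and the second question has not been treated. The closest result is due to Geroldinger and Oh \cite{GO}: the infinite monoid $\BB(G)$ determines $G$.

In Section \ref{3} we work with an arbitrary finite group. The idempotents of $\CC(G)$ correspond to an explicit family of subgroups $K$, and the maximal subgroup belonging to $K$ is $K/K'$ (Theorem \ref{3.4}). Moreover, the classes of the elements of $G$ can be recognized inside the abstract semigroup (Theorem \ref{3.6}). In Section \ref{4} we use these facts to rebuild the group. The main result, Theorem \ref{4.4}, shows that $\CC(G)$ always determines the character table, the subgroup lattice, and $G$ modulo its solvable radical. It also shows that $\CC(G)$ determines $G$ itself for four large families, which include all simple groups, all symmetric groups, all groups of nilpotency class two, and all groups of squarefree order.

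We do not decide whether $\CC(G)$ determines every finite group. Nor do we settle the Characterization Problem for systems of sets of lengths, which is the other theme of \cite{Oh2} and is open even for abelian groups (see \cite{Zh} for recent progress).

\section{Background on product-one sequences and class semigroups}\label{2}

Our notation follows \cite{Oh2}. All groups are finite.

\smallskip
\noindent{\bf Groups.} We write $[x,y]=xyx^{-1}y^{-1}$. For a subgroup $K\subset G$ and $t\in G$, we put $t^K=\{ktk^{-1}\mid k\in K\}$. The centralizer of a subset $X$ is $\mathsf C_G(X)$, and $\mathsf R(G)$ is the largest solvable normal subgroup of $G$. A \emph{section} of $G$ is a quotient $K/N$, where $N\triangleleft K$ and $K$ is a subgroup of $G$. We call $G$ \emph{metacyclic} if it has a cyclic normal subgroup with cyclic quotient.

\smallskip
\noindent{\bf Semigroups} (see \cite{Gr}). Let $\CC$ be a finite commutative semigroup with identity, written additively. We write $c\mid d$ if $d\in c+\CC$, and $\HH(c)$ is the set of all $d$ with $c\mid d$ and $d\mid c$. The maximal subgroups of $\CC$ are the sets $\HH(e)$ with $e$ idempotent. Every element has exactly one idempotent among its positive multiples. If $c=2c+d$, then $c+d$ is an idempotent in $\HH(c)$. Hence $2c\mid c$ implies that $\HH(c)$ is a group. Idempotents are ordered by $e\le f$ if $e+f=e$.

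\smallskip
\noindent{\bf Sequences.} The operation of $\FF(G)$ is denoted by $\bdot$, and $S^{[n]}$ is the $n$-th power of $S$. For $S=g_1\bdot\ldots\bdot g_n$ we put $\supp(S)=\{g_1,\ldots,g_n\}$ and
\[
\pi(S)=\{g_{\tau(1)}\cdots g_{\tau(n)}\mid \tau\text{ a permutation of }\{1,\ldots,n\}\}.
\]
The empty sequence has $\pi(S)=\{1_G\}$. The set $\pi(S)$ lies in one coset of $\la\supp(S)\ra'$, and it is a singleton if and only if the terms of $S$ commute pairwise. We have $\BB(G)=\{S\in\FF(G)\mid 1_G\in\pi(S)\}$.

Write $S\sim S'$ if, for all $T\in\FF(G)$, the conditions $S\bdot T\in\BB(G)$ and $S'\bdot T\in\BB(G)$ are equivalent. The \emph{class semigroup} is $\CC(G)=\FF(G)/\!\sim$, with $[S]+[S']=[S\bdot S']$. It is finite by \cite[Theorem 3.2]{CDG}. The following facts are well known (cf.\ \cite[Lemma 3.6]{Oh1}).

\begin{lemma}\label{2.1}
Let $S,S'\in\FF(G)$.
\begin{enumerate}
\item $S\sim S'$ if and only if $\pi(S\bdot T)=\pi(S'\bdot T)$ for all $T\in\FF(G)$.
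\item The map $G\to\CC(G)$, $g\mapsto[g]$, is injective, and $[1_G]$ is the identity of $\CC(G)$. Moreover, $[z]+[g]=[zg]$ for all $z\in\ZZ(G)$ and $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product equal to $1_G$ keeps its value under cyclic shifts. Thus $x\in\pi(R)$ if and only if $x^{-1}\bdot R\in\BB(G)$. This gives 1., and 2.\ follows from 1.
\end{proof}

\section{On the structure of the class semigroup}\label{3}

\centerline{\it Throughout this section, $G$ is an arbitrary finite group.}

\begin{definition}\label{3.1}
Let $K\subset G$ be a subgroup. The sets $B_K(t)=t^KK'$, where $t\in G$, are the \emph{$K$-blocks} of $G$. We put
\[
\overline K=\{x\in G\mid xB_K(t)x^{-1}=B_K(t)\text{ for all }t\in G\},
\]
and we call $K$ \emph{closed} if $K=\overline K$.
\end{definition}

\begin{lemma}\label{3.2}
Let $K\subset G$ be a subgroup.
\begin{enumerate}
\item The $K$-blocks partition $G$, and $B_K(t)=K't^K$. For $k\in K$ and $t\in G$ we have $B_K(k)=kK'$ and
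\[
B_K(k)B_K(t)=B_K(t)B_K(k)=B_K(kt).
\]
\item $\overline K$ is the largest subgroup having the same blocks as $K$. In particular, it is closed and contains $K\ZZ(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The group $\Gamma=\{(u,v)\in K\times K\mid uK'=vK'\}$ acts on $G$ by $t\mapsto utv^{-1}$. Since
\[
utv^{-1}=(utu^{-1})(uv^{-1})=(uv^{-1})(vtv^{-1}),
\]
the orbit of $t$ equals both $t^KK'$ and $K't^K$. This proves the first sentence, and $B_K(k)=kK'$ is clear. The identities
\[
k(utv^{-1})=(kuk^{-1})(kt)v^{-1}\quad\text{and}\quad (utv^{-1})k=u(tk)(k^{-1}vk)^{-1}
\]
show that $kB_K(t)=B_K(kt)$ and $B_K(t)k=B_K(tk)$. These two blocks coincide because $tk\in(kt)^K$. Finally, multiplication by $K'$ on either side fixes every block.

2. The set $\overline K$ is a subgroup containing $K$ and $\ZZ(G)$. Let $x,y\in\overline K$. For $k\in K$ we have $xkx^{-1}\in B_K(k)=K'k$, so $[x,k]\in K'$. It follows that $B_K(x)=K'x$. Hence $yxy^{-1}\in K'x$, that is, $[y,x]\in K'$. Thus $\overline K$ has commutator subgroup $K'$, and
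\[
B_K(t)\subset B_{\overline K}(t)=t^{\overline K}K'\subset B_K(t).
\]
If a subgroup $M$ has the same blocks as $K$, then $M\subset\overline M=\overline K$.
\end{proof}

The next formula is the basis of all that follows. Its case $n=0$ is \cite[Proposition 3.3]{Oh2}.

\begin{proposition}\label{3.3}
Let $E\in\FF(G)$ be such that $[E]$ is idempotent, and let $K=\la\supp(E)\ra$. For every $T=t_1\bdot\ldots\bdot t_n\in\FF(G)$,
\begin{equation}\label{formula}
\pi(E\bdot T)=\bigcup_{\tau}B_K(t_{\tau(1)})\cdots B_K(t_{\tau(n)}),
\end{equation}
where $\tau$ runs over all permutations. For $n=0$ the right-hand side is read as $K'$.
\end{proposition}

\begin{proof}
Let $m=\exp(G)$. Call a sequence over $\supp(E)$ \emph{balanced} if all its multiplicities are divisible by $m$. A balanced sequence is product-one, so its set of products lies in $K'$. Conversely, every $c\in K'$ is a product of some balanced sequence. Indeed, every element of $K$ is a word in $\supp(E)$ without inverses, and $[u,v]=uvu^{m-1}v^{m-1}$.

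Let $P$ be the set of all elements
\[
g=k_0t_{\tau(1)}k_1\cdots t_{\tau(n)}k_n,\qquad\text{where } k_0,\ldots,k_n\in K\text{ and } c:=k_0\cdots k_n\in K'.
\]
Since $E\sim E^{[m]}$ and $E^{[m]}$ is balanced, we have $\pi(E\bdot T)\subset P$.

Conversely, let $g\in P$ be as above. Write each $k_i$ as a word in $\supp(E)$, and let $W$ be the sequence of all letters used. Then $g\in\pi(W\bdot T)$ and $c\in\pi(W)$. Choose a balanced $Y$ with $c\in\pi(Y)$. Since $c^{m-1}c=1_G$, the sequence $W^{[m-1]}\bdot Y$ is product-one. The sequence $W^{[m]}\bdot Y$ is balanced, so for large $N$ there is a balanced $R$ such that
\[
E^{[mN]}=W\bdot\big(W^{[m-1]}\bdot Y\bdot R\big).
\]
The second factor is product-one. Therefore $g\in\pi(E^{[mN]}\bdot T)=\pi(E\bdot T)$.

Finally, put $u_i=k_0\cdots k_{i-1}$. Then
\[
g=(u_1t_{\tau(1)}u_1^{-1})\cdots(u_nt_{\tau(n)}u_n^{-1})\,c,
\]
and $u_1,\ld\!\!\ldots,u_n\in K$ and $c\in K'$ can be prescribed freely. Hence $P$ is the union of the sets $t_{\tau(1)}^K\cdots t_{\tau(n)}^KK'$. Since $K'$ commutes with each set $t^K$, this is the right-hand side of \eqref{formula}.
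\end{proof}

By Lemma \ref{2.1} and Proposition \ref{3.3}, the idempotent $[E]$ depends only on $K$, and we denote it by $e_K$. For every $S\in\FF(G)$, the idempotent multiple of $[S]$ is $e_{\la\supp(S)\ra}$. In particular, $e_K$ is defined for every subgroup $K$.

\begin{theorem}\label{3.4}
Let $K,M\subset G$ be subgroups.
\begin{enumerate}
\item We have $e_K+e_M=e_{\la K,M\ra}$, and $e_K=e_M$ if and only if $\overline K=\overline M$. Thus $K\mapsto e_K$ is an anti-isomorphism from the ordered set of closed subgroups of $G$ onto the ordered set of idempotents of $\CC(G)$.
\item For $x,y\in G$, we have $[x]+e_K=[y]+e_K$ if and only if $y\in B_K(x)$. For $k\in K$, we have $[k]+[x]+e_K=[kx]+e_K$.
\item If $K$ is closed, then $kK'\mapsto[k]+e_K$ is an isomorphism $K/K'\to\HH(e_K)$.
\end{enumerate}
Consequently, the union of all subgroups of $\CC(G)$ is the disjoint union of the groups $K/K'$ with $K$ closed. The sum of $kK'$ and $lM'$ is $klN'$, where $N=\overline{\la K,M\ra}$.
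\end{theorem}

\begin{proof}
Choose $E$ with $[E]=e_K$ and $\la\supp(E)\ra=K$.

1. The first identity follows by concatenating representatives. By \eqref{formula}, the $K$-blocks determine $e_K$. Conversely, $e_K$ determines the blocks, since $B_K(t)=\pi(E\bdot t)$. Now apply Lemma \ref{3.2}.2.

2. By \eqref{formula}, the set $\pi(E\bdot x\bdot T)$ depends on $x$ only through $B_K(x)$, and it equals $B_K(x)$ when $T$ is empty. This proves the first claim. In the expression for $\pi(E\bdot k\bdot x\bdot T)$, the factor $B_K(k)$ commutes with all other factors by Lemma \ref{3.2}.1, and it combines with $B_K(x)$ to give $B_K(kx)$. Hence this set equals $\pi(E\bdot(kx)\bdot T)$.

3. By 2., the map $k\mapsto[k]+e_K$ is a homomorphism $K\to\HH(e_K)$ with kernel $K'$. Let $[T]\in\HH(e_K)$. Its idempotent multiple is $e_K$, so $\supp(T)\subset\overline K=K$ by 1. For any $k\in\pi(T)$, item 2 gives $[T]=[T]+e_K=[k]+e_K$.

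The final statement follows from 1., 2., and 3.
\end{proof}

\begin{remark}\label{3.5}
1. The homomorphism of \cite[Proposition 3.5]{Oh2} is therefore always an isomorphism. The closure of the trivial subgroup is $\ZZ(G)$. Thus $[S]$ is a unit if and only if $\supp(S)\subset\ZZ(G)$, and the units are the classes $[z]$ with $z\in\ZZ(G)$.

2. Let $|G'|=2$. A non-abelian subgroup has the same blocks as $G$. An abelian subgroup $K\supset\ZZ(G)$ satisfies $\overline K\subset\mathsf C_G(\mathsf C_G(K))=K$, because commutation is a non-degenerate alternating form on $G/\ZZ(G)$. Hence the closed subgroups are $G$ and the abelian subgroups containing $\ZZ(G)$. In an extraspecial group of order $32$, two commuting elements can thus give incomparable idempotents. This differs from Lemma 3.14.3 in the arXiv version of \cite{Oh2}, which we do not use.
\end{remark}

We turn to the other end of the semigroup and locate the elements of $G$.

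\begin{theorem}\label{3.6}
The set $\{[g]\mid g\in G\}$ consists of the units of $\CC(G)$ together with those non-units $c$ that satisfy the following two conditions.
\begin{enumerate}
\item[(a)] If $d$ is a non-unit with $d\mid c$, then $c\mid d$.
\item[(b)] $c$ is not the sum of an idempotent and a unit.
\end{enumerate}
\end{theorem}

\begin{proof}
We put $Z=\ZZ(G)$ and start with the following assertion.

\begin{itemize}
\item[{\bf A.}] Let $g\in G$ and $g\sim S_1\bdot S_2$. Then the terms of $S_1\bdot S_2$ commute pairwise, and the product of $S_1$ lies in $Z\cup gZ$. In particular, each non-central term of $S_1\bdot S_2$ lies in $gZ$.
\end{itemize}

\noindent{\it Proof of {\bf A}.} Since $\pi(S_1\bdot S_2)=\{g\}$, the terms commute. Let $\pi(S_i)=\{s_i\}$, so that $g=s_1s_2$. For every $x\in G$,
\[
s_1xs_2\in\pi(x\bdot g)=\{xs_1s_2,\ s_1s_2x\}.
\]
Hence $x$ commutes with $s_1$ or with $s_2$. No group is the union of two proper subgroups, so $s_1$ or $s_2$ is central. The last claim is the case where $S_1$ is a single term.

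\smallskip
Let $g\notin Z$, and let $[S]$ be a non-unit dividing $[g]$. Then $S$ has a non-central term $h$, and $h\in gZ$ by {\bf A}. Thus $[g]\mid[h]\mid[S]$, which is (a). If $[g]=e+[z]$ with $e$ idempotent and $z\in Z$, then $[gz^{-1}]=e$. Proposition \ref{3.3} then gives $1_G\in\{gz^{-1}\}$, a contradiction. So (b) holds.

Conversely, let $c=[S]$ be a non-unit satisfying (a) and (b), and let $h$ be a non-central term of $S$. By (a), we have $h\sim S\bdot S'$ for some $S'$. By {\bf A}, all terms of $S$ lie in the abelian group $K=\la h\ra Z$, its non-central terms lie in $hZ$, and its product $s$ lies in $Z\cup hZ$.

If $S$ has only one non-central term, then $c=[s]$ by Lemma \ref{2.1}.2. Otherwise $2[h]\mid c\mid[h]$. Then $\HH([h])$ is a group containing $c$, and its identity is $e_{\la h\ra}=e_K$. By Theorem \ref{3.4}.2,
\[
c=c+e_K=[s]+e_K.
\]
Condition (b) excludes $s\in Z$, so $s\in hZ$. Therefore $[s]\in\HH([h])=\HH(e_K)$, and $c=[s]$.
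\end{proof}

\section{Recovering the group from its class semigroup}\label{4}

By Theorem \ref{3.6}, an isomorphism of class semigroups comes from a bijection between the groups. The difficulty is that the abstract semigroup does not mark which classes consist of product-one sequences, so the group law cannot be read off directly. What Theorem \ref{3.4} provides is the product $xy$ up to conjugation by powers of $x$.

This places our bijections between two known notions. One is the half-isomorphisms of Scott \cite{Sc}, for which $\varphi(xy)\in\{\varphi(x)\varphi(y),\varphi(y)\varphi(x)\}$. The other is the weak Cayley table isomorphisms of Johnson, Mattarei, and Sehgal \cite{JMS}, which preserve products up to conjugacy.

\begin{definition}\label{4.1}
A bijection $\varphi\colon G\to H$ of groups is an \emph{orbit isomorphism} if, for all $x,y\in G$,
\begin{enumerate}
\item[(O1)] $\varphi\big(y^{\la x\ra}\big)=\varphi(y)^{\la\varphi(x)\ra}$, and
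\item[(O2)] $\varphi(xy)\in\big(\varphi(x)\varphi(y)\big)^{\la\varphi(x)\ra}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{4.2}
Let $G$ and $H$ be groups.
\begin{enumerate}
\item For every semigroup isomorphism $\Phi\colon\CC(G)\to\CC(H)$ there is an orbit isomorphism $\varphi\colon G\to H$ with $\Phi([g])=[\varphi(g)]$ for all $g\in G$.
\item Let $\varphi\colon G\to H$ be an orbit isomorphism.
\begin{enumerate}
\item[(a)] The inverse of $\varphi$ is an orbit isomorphism, and so is $\varphi$ regarded as a map to the opposite group $H^{\rm op}$.
\item[(b)] Elements $x,y$ commute if and only if their images do, and then $\varphi(xy)=\varphi(x)\varphi(y)$. In particular, $\varphi(x^n)=\varphi(x)^n$ for all $n\in\mathbb Z$.
\item[(c)] If $K\subset G$ is a subgroup, then so is $\varphi(K)$, and $\varphi$ maps the conjugacy classes of $K$ onto those of $\varphi(K)$.
\item[(d)] If $N\triangleleft K$, then $\varphi(N)\triangleleft\varphi(K)$, and $\varphi$ induces an orbit isomorphism $K/N\to\varphi(K)/\varphi(N)$.
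\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
1. Theorem \ref{3.6} and Lemma \ref{2.1}.2 give a bijection $\varphi$ with $\Phi([g])=[\varphi(g)]$. Since $e_{\la x\ra}$ is the idempotent multiple of $[x]$, we have $\Phi(e_{\la x\ra})=e_{\la\varphi(x)\ra}$. The $\la x\ra$-blocks are the sets $y^{\la x\ra}$, so (O1) follows from the first claim of Theorem \ref{3.4}.2. Applying $\Phi$ to
\[
[x]+[y]+e_{\la x\ra}=[xy]+e_{\la x\ra},
\]
and using Theorem \ref{3.4}.2 in $H$, we obtain (O2).

2. The two axioms together give
\begin{equation}\label{back}
\varphi(x)\varphi(y)\in\varphi\big((xy)^{\la x\ra}\big).
\end{equation}
This yields the first part of (a). The second part holds because $uv$ and $vu$ are conjugate under $\la u\ra$.

Item (b) follows from the axioms, since $x$ and $y$ commute if and only if $y^{\la x\ra}$ is a singleton.

By \eqref{back}, the set $\varphi(K)$ is closed under multiplication. Two elements of $K$ are conjugate in $K$ if and only if they lie in one orbit of a cyclic subgroup of $K$. So (c) follows from (O1).

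In (d), normality follows from (c). For $n\in N$ and $x\in K$, axiom (O2) gives $\varphi(nx)\in\varphi(N)\varphi(x)$. Hence $\varphi$ maps cosets onto cosets, and both axioms pass to the quotients.
\end{proof}

For a group $G$ we put
\[
X(G)=\{t\in G\mid t^2\in\ZZ(G)\}\qquad\text{and}\qquad\Omega(G)=\la X(G)\ra.
\]
The next result is a version of Scott's theorem \cite{Sc} that half-isomorphisms of groups are isomorphisms or anti-isomorphisms. Here the half-isomorphism condition is available only when one factor lies in $X(G)$.

\begin{proposition}\label{4.3}
Let $\varphi\colon G\to H$ be an orbit isomorphism. After replacing $H$ by $H^{\rm op}$ if necessary, $\varphi$ restricts to a group isomorphism $\Omega(G)\to\Omega(H)$. Moreover,
\[
G/\mathsf C_G(\Omega(G))\cong H/\mathsf C_H(\Omega(H)).
\]
\end{proposition}

\begin{proof}
Let $X=X(G)$. This set is closed under inversion, under conjugation, and under products of commuting elements. By Proposition \ref{4.2}, we have $\varphi(X)=X(H)$ and $\varphi(\Omega(G))=\Omega(H)$.

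Throughout the proof, $s,t\in X$ and $y\in G$, and we write
\[
a=\varphi(s),\qquad b=\varphi(t),\qquad w=\varphi(y).
\]
Note that $a^2$ and $b^2$ are central. All orbits of $\la t\ra$ have at most two elements, so (O1) and (O2) give
\begin{equation}\label{half}
\varphi(t^{-1}yt)=b^{-1}wb\qquad\text{and}\qquad\{\varphi(ty),\varphi(yt)\}=\{bw,wb\}.
\end{equation}
Define
\[
Y_+=\{y\mid\varphi(ty)=bw\text{ for all }t\in X\},\qquad
Y_-=\{y\mid\varphi(ty)=wb\text{ for all }t\in X\}.
\]
Then $Y_+\cap Y_-=\mathsf C_G(X)$, and passing to $H^{\rm op}$ interchanges $Y_+$ and $Y_-$.

\begin{itemize}
\item[{\bf A1.}] $G=Y_+\cup Y_-$.
\end{itemize}

\noindent{\it Proof of {\bf A1}.} Otherwise there are $y,s,t$ with
\[
\varphi(sy)=aw\ne wa\qquad\text{and}\qquad\varphi(ty)=wb\ne bw.
\]
Then $\varphi(yt)=bw$. Applying \eqref{half} to $(sy)t$ and to $s(yt)$, we get
\[
\varphi(syt)\in\{awb,baw\}\cap\{abw,bwa\}.
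\]
Since $awb\ne abw$ and $baw\ne bwa$, it follows that $awb=bwa$ or $ab=ba$.

We claim that $awb=bwa$ holds in the second case too. If $ab=ba$, then $st=ts\in X$ and $\varphi(st)=ab$. Applying \eqref{half} to $(st)y$, $s(ty)$, and $t(sy)$ gives
\[
\varphi(sty)\in\{abw,wab\}\cap\{awb,wba\}\cap\{baw,awb\}.
\]
The element $awb$ is not in the first set, so $wba=baw$. Hence $a^{-1}b=a^{-2}ab$ commutes with both $a$ and $w$, and
\[
awb=awa(a^{-1}b)=(a^{-1}b)awa=bwa.
\]
This proves the claim.

The identity $awb=bwa$ shows that $aw$ commutes with $ba^{-1}$. Therefore $aw$ also commutes with $a^{-1}b=a^{-2}b^2(ba^{-1})^{-1}$. By \eqref{half}, $\varphi(ts^{-1})$ is one of these two elements. So $ts^{-1}$ and $sy$ commute, and Proposition \ref{4.2}.2(b) gives
\[
wb=\varphi(ty)=\varphi(ts^{-1})\,aw\in\{bw,\ a^{-1}baw\}.
\]
The first value is excluded. The second gives $baw=awb=bwa$, and hence $aw=wa$, which is excluded as well.

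\begin{itemize}
\item[{\bf A2.}] $X\subset Y_+$ or $X\subset Y_-$.
\end{itemize}

\noindent{\it Proof of {\bf A2}.} Consider the graph on $X\setminus\mathsf C_G(X)$ in which non-commuting elements are adjacent. By {\bf A1}, each vertex lies in exactly one of $Y_+$ and $Y_-$. If $s,t$ are adjacent and $t\in Y_+$, then $\varphi(st)=ab$. By \eqref{half} we get $\varphi(ts)=ba\ne ab$, so $s\in Y_+$. It thus suffices to show that the graph is connected.

Let $s,t$ be commuting vertices without a common neighbor. Choose a neighbor $s'$ of $s$ and a neighbor $t'$ of $t$. Then $s'$ commutes with $t$, and $t'$ commutes with $s$. Hence $st\in X$ is adjacent to both $s'$ and $t'$, and $s,s',st,t',t$ is a path.

\smallskip
From now on we may assume that $X\subset Y_+$.

\begin{itemize}
\item[{\bf A3.}] If $t\in X$ and $y\in Y_+$, then $ty\in Y_+$.
\end{itemize}

\noindent{\it Proof of {\bf A3}.} We have $\varphi(ty)=bw$.

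\smallskip
\noindent CASE 1: $ty\ne yt$.

Then $\varphi(t^{-1}(ty))=w\ne(bw)b^{-1}$. So $ty\notin Y_-$, and {\bf A1} applies.

\smallskip
\noindent CASE 2: $ty=yt$.

Let $s\in X$. We have to show that $\varphi(sty)=abw$. If $s$ commutes with $y$, then so does $st$, and $\varphi(sty)=\varphi(st)w=abw$ because $t\in Y_+$. Otherwise $s'=t^{-1}st\in X$ does not commute with $y$. Then $s'y\in Y_+$ by CASE 1, and
\[
\varphi(sty)=\varphi(t(s'y))=b\,\varphi(s')\,w=b(b^{-1}ab)w=abw.
\]

\smallskip
Since $1_G\in Y_+$, assertion {\bf A3} gives $\Omega(G)\subset Y_+$. By induction on $n$,
\[
\varphi(t_1\cdots t_n)=\varphi(t_1)\cdots\varphi(t_n)\qquad\text{for all }t_1,\ldots,t_n\in X.
\]
Thus $\varphi$ restricts to an isomorphism $\Omega(G)\to\Omega(H)$.

Finally, let $y\in G$ and $t\in X$, and apply $\varphi$ to $(yty^{-1})y=yt$. Using \eqref{half}, we obtain
\[
\varphi(yty^{-1})=wbw^{-1}\ \text{ if }y\in Y_+,\qquad \varphi(yty^{-1})=w^{-1}bw\ \text{ if }y\in Y_-.
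\]
So, under the isomorphism $\Omega(G)\to\Omega(H)$, conjugation by $y$ corresponds to conjugation by $w$ or by $w^{-1}$. Therefore $G$ and $H$ induce the same group of automorphisms, which proves the last assertion.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{4.4}
Let $G$ and $H$ be finite groups with $\CC(G)\cong\CC(H)$.
\begin{enumerate}
\item We have $G\cong H$ in each of the following cases.
\begin{enumerate}
\item[(a)] $G/\ZZ(G)$ is generated by involutions.
\item[(b)] $\mathsf R(G)$ is trivial.
\item[(c)] $G$ is nilpotent of class at most two.
\item[(d)] $G$ is metacyclic.
\end{enumerate}
\item In all cases, $G$ and $H$ have the same character table, including power maps. Their subgroup lattices are isomorphic under a map that preserves orders and normality. Every section of $G$ of one of the types {\rm(a)--(d)} is isomorphic to the corresponding section of $H$. In particular, $G/\mathsf R(G)\cong H/\mathsf R(H)$.
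\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{4.2}, there is an orbit isomorphism $\varphi\colon G\to H$. We use nothing else about $G$ and $H$.

\smallskip
1.(a) Here $G=\Omega(G)$, so Proposition \ref{4.3} applies. Note that $H^{\rm op}\cong H$.

\smallskip
(b) The socle of $G$ is a direct product of non-abelian simple groups and has trivial centralizer. Each simple factor has even order \cite{FT}, so it is generated by involutions. Hence $\Omega(G)$ contains the socle, and $\mathsf C_G(\Omega(G))$ is trivial. Since $\varphi$ preserves commutation in both directions, $\mathsf C_H(\Omega(H))$ is trivial too. Now apply Proposition \ref{4.3}.

\smallskip
(c) By Proposition \ref{4.2}, $\varphi$ induces isomorphisms of abelian groups $\ZZ(G)\to\ZZ(H)$ and $G/\ZZ(G)\to H/\ZZ(H)$. We use them to identify these groups, and we call them $Z$ and $V$. In particular, $H$ has class at most two. The Sylow subgroups correspond under $\varphi$, so we may assume that $G$ is a non-abelian $p$-group.

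Let $\omega,\omega^*\colon V\times V\to Z$ be the commutator maps of $G$ and $H$. They are bilinear and alternating. Since $y^{\la x\ra}=\la[x,y]\ra y$, axiom (O1) gives
\begin{equation}\label{lines}
\la\omega(v,v')\ra=\la\omega^*(v,v')\ra\qquad\text{for all }v,v'\in V.
\end{equation}
Fix $v\in V$. By \eqref{lines}, the homomorphisms $\omega(v,\cdot)$ and $\omega^*(v,\cdot)$ have the same kernel and the same image. They differ by an automorphism of this image that fixes every cyclic subgroup. Such an automorphism of a finite abelian group is a power map. Thus $\omega^*(v,\cdot)=\omega(v,\cdot)^{j(v)}$ for some integer $j(v)$ prime to $p$.

Let $p^e$ be the largest order of a value of $\omega$. Choose $v_0$ such that $\omega(\cdot,v_0)$ attains this order, and put $j=j(v_0)$. If $\omega(v,v_0)$ has order $p^e$, then $j(v)\equiv j\pmod{p^e}$, because both forms are alternating. These elements $v$ form the complement of a proper subgroup of $V$, so they generate $V$. Hence $\omega^*=\omega^j$.

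Choose a basis $v_1,\ldots,v_r$ of $V$, with orders $n_1,\ldots,n_r$, and lifts $x_i\in G$. Put $z_i=x_i^{n_i}\in Z$. Then $G$ is presented by the central subgroup $Z$, the generators $x_i$, and the relations
\[
x_i^{n_i}=z_i,\qquad[x_i,x_k]=\omega(v_i,v_k).
\]
Indeed, the group so presented has order at most $|Z||V|$. Choose $u$ with $uj\equiv1\pmod{|G|}$. In $H$ we have
\[
\big(\varphi(x_i)^u\big)^{n_i}=z_i^u,\qquad
\big[\varphi(x_i)^u,\varphi(x_k)^u\big]=\omega(v_i,v_k)^{ju^2}=\omega(v_i,v_k)^u.
\]
Therefore the assignments $x_i\mapsto\varphi(x_i)^u$ and $z\mapsto z^u$, for $z\in Z$, define an epimorphism $G\to H$. It is bijective because $|G|=|H|$.

\smallskip
(d) Let $G=\la g,x\ra$, where $\la g\ra$ is normal of order $n$ and index $m$. Then $G$ has a presentation
\[
g^n=1_G,\qquad xgx^{-1}=g^r,\qquad x^m=g^k.
\]
Put $h=\varphi(g)$ and $y=\varphi(x)$. By Proposition \ref{4.2}, we have $H=\la h,y\ra$, the subgroup $\la h\ra$ is normal of order $n$, and $y^m=h^k$. Write $yhy^{-1}=h^{s}$.

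Axiom (O1), applied to $g^{\la x\ra}$, shows that $r$ and $s$ generate the same subgroup of $(\mathbb Z/n\mathbb Z)^\times$. The order of this subgroup divides $m$. So there is an integer $u$ prime to $|G|$ with $s^u\equiv r\pmod n$. The elements $h^u$ and $y^u$ generate $H$ and satisfy the defining relations of $G$. Hence $G\cong H$.

\smallskip
2. The statement on subgroup lattices is Proposition \ref{4.2}.2. The map $\varphi$ preserves conjugacy classes and powers, and $\varphi(xy)$ is conjugate to $\varphi(x)\varphi(y)$. Thus, for classes $C_1,C_2,C_3$ of $G$, it preserves the number of pairs $(x,y)\in C_1\times C_2$ with $xy\in C_3$. These numbers give the multiplication constants of the class sums, which determine the character table (cf.\ \cite{JMS}).

By Proposition \ref{4.2}.2(d), corresponding sections are related by an orbit isomorphism, so the proof of 1.\ applies to them. In particular, subnormal series with abelian factors correspond, and hence $\varphi(\mathsf R(G))=\mathsf R(H)$. The section $G/\mathsf R(G)$ is of type (b).
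\end{proof}

Case (a) covers all quasisimple groups and all finite Coxeter groups, and case (d) covers all groups of squarefree order. In case (a) we can also describe every isomorphism of class semigroups.

\begin{corollary}\label{4.5}
Let $G$ be a non-abelian group such that $G/\ZZ(G)$ is generated by involutions. Then every isomorphism $\CC(G)\to\CC(H)$ is induced by an isomorphism or an anti-isomorphism $G\to H$. Moreover, $\Aut(\CC(G))\cong\Aut(G)\times C_2$.
\end{corollary}

\begin{proof}
The classes $[g]$ generate $\CC(G)$, so the first claim follows from Propositions \ref{4.2} and \ref{4.3}. Automorphisms of $G$ and the inversion $g\mapsto g^{-1}$ preserve $\BB(G)$, so they act on $\CC(G)$. This action is faithful by Lemma \ref{2.1}.2. The inversion commutes with $\Aut(G)$ and, since $G$ is non-abelian, does not belong to it.
\end{proof}

For the remaining groups it suffices to know, in addition, which classes are product-one. Let $\mathcal P(G)=\{[S]\mid S\in\BB(G)\}\subset\CC(G)$.

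\begin{corollary}\label{4.6}
Two finite groups $G$ and $H$ are isomorphic if and only if there is an isomorphism $\CC(G)\to\CC(H)$ that maps $\mathcal P(G)$ onto $\mathcal P(H)$.
\end{corollary}

\begin{proof}
One direction is clear. For the other, let $\varphi$ be the bijection of Proposition \ref{4.2}.1. A sequence $S$ is product-one if and only if $[S]\in\mathcal P(G)$. So $\varphi$, applied termwise, is an isomorphism $\BB(G)\to\BB(H)$. By \cite{GO}, finite groups with isomorphic monoids of product-one sequences are isomorphic.
\end{proof}

\end{document}
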